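# A One-Page Proof of Adversarially Robust Distributed Count Tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong, Zhu and Huang used differential privacy to show that a count distributed over $k$ sites can be tracked to relative error $\alpha$, against an adaptive adversary, with $\tilde O(\sqrt k/\alpha)$ communication. Cohen, Shechner and Stemmer gave a much simpler protocol, which samples items at a rate repeatedly recomputed from the true count. We show that this feedback is unnecessary: it suffices to halve the rate after a fixed number of messages. The rounds and their sampling rates are then known in advance, and the full theorem follows from one elementary inequality about coin tosses, which we prove. The same inequality also gives a short proof of the optimal fixed-time bound of Cohen, Shechner and Stemmer.

## 1. Introduction

### The model

There are $k$ sites, each with a two-way channel to a server. At each step an adversary gives one item to a site of its choice, or does nothing. All messages triggered by an item are delivered within that step. The server maintains an estimate $\hat n$ of the number $n$ of items so far. The estimate is *accurate* if $|\hat n-n|\le\alpha n$.

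The cost is the total number of words sent. All our messages are empty signals or single local counts, and we charge one word for each.

In [XZH] the adversary sees the past estimates. As in [CSS], we also let it see all past messages, states and coin tosses. Throughout, $k\ge1$, $N\ge2$, $\alpha,\delta\in(0,1)$, $\log=\log_2$, and $\ell=\lceil\log N\rceil$.

### Previous results

For $N$ items, the deterministic cost is $\Theta(k\log N/\alpha)$ [KCR, YZ]. For non-adaptive inputs and $k\le1/\alpha^2$, Huang, Yi and Zhang [HYZ] showed that the randomized cost is $\Theta(\sqrt k\log N/\alpha)$, when each single estimate must be accurate with constant probability.

The main theorem of Xiong, Zhu and Huang [XZH, Theorem 1] gives a protocol that, against any adaptive adversary, is accurate at all times with probability at least $1-\delta$. For $k\le1/\alpha^2$ its cost is
$$
O\Big(\frac{C\sqrt k\log N}{\alpha}\Big),\qquad C^2=\Big((\log\sqrt k)^{1.5}+1\Big)\log\frac{8\sqrt k\log N}{\alpha\delta}.
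$$
Their proof introduces partial differential privacy, proves a generalization theorem for it, and uses private continual counting.

The simplest previous solution we know is due to Cohen, Shechner and Stemmer [CSS]. Each item is reported with probability $p$, and each report adds $1/p$ to the estimate. After $k$ reports, the server collects the exact count $n_0$ and the rate is reset to $p\approx\sqrt k/(\alpha n_0)$. They obtain the optimal expected cost $O(\sqrt k\log N/\alpha)$ for accuracy at each fixed time, and they also give an all-times guarantee.

### What is new

We give a simpler protocol and shorter, self-contained proofs of the following two theorems.

**Theorem 1 (all times).** *Let $L=\ln\frac{6\ell}{\alpha\delta}$. There is a protocol that, against any adaptive adversary inserting at most $N$ items, is accurate at all times simultaneously with probability at least $1-\delta$. In every execution its cost is at most*
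$$
\Big(3k+\frac{24\sqrt{kL}}{\alpha}\Big)\,\ell. \tag{1}
$$

This is the guarantee of [XZH] at full strength, achieved by a different protocol. Indeed, $1\le L\le C^2$, and $k\le\sqrt k/\alpha$ when $k\le1/\alpha^2$. In that range (1) is therefore at most $27C\sqrt k\,\ell/\alpha$. For larger $k$ there is an additive $O(k\log N)$ term, as in [XZH]. As in their protocol, the parameters depend on $N$.

**Theorem 2 (fixed time).** *Let $L=\ln(3/\delta)$. There is a protocol, not depending on $N$, with the following properties against any adaptive adversary. For each fixed $n$, the probability that an $n$th item arrives and leaves the estimate inaccurate is at most $\delta$. For each $N$, the expected cost on the first $N$ items exceeds (1) by at most $3$.*

For constant $\delta$, Theorem 2 recovers the optimal bound of [CSS]. It is not needed for Theorem 1.

Our contribution is the simplification; we do not claim an asymptotic improvement over [CSS]. From [CSS] we keep independent sampling, polling after every $k$ reports, and the observation that it does not matter which site receives an item. The new step is to *make the sampling rates independent of the polled counts*. We take them instead from a fixed schedule, that of Csűrös's floating-point version [Cs] of the Morris counter [Mo]. Section 5 lists what this removes from the analysis.

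## 2. The protocol

The two theorems use the same construction, with their respective values of $L\ge1$.

**If $k<16L$,** the deterministic protocol of [KCR] already suffices. Each site reports its local count whenever that count exceeds $1+\alpha$ times its last report, initially $0$. The sum of the last reports is always accurate. Since $\log(1+\alpha)\ge\alpha$, the cost is at most
$$
k(1+\ell/\alpha)\le2k\ell/\alpha\le8\sqrt{kL}\,\ell/\alpha .
$$

**From now on, $k\ge16L$.** Set
$$
h=2\sqrt{kL}\le\frac k2,\qquad M=\Big\lceil\frac{4h}{\alpha k}\Big\rceil\le\frac3\alpha .
$$

> Start with $\hat n=0$ and $i=0$.
>
> 1. A site that receives an item *pings* the server with probability $2^{-i}$, using a fresh coin.
> 2. On each ping, the server adds $2^i$ to $\hat n$.
> 3. After every $k$th ping, the server *polls* all sites for their local counts and sets $\hat n$ to the sum.
> 4. After every $M$th poll, everyone increases $i$ by one.

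Step 4 needs no communication, since every site sees every poll.

The polls cut the execution into *rounds*. The $M$ rounds with a given value of $i$ form *epoch $i$*. A full round costs $3k$ words: $k$ pings, $k$ requests and $k$ replies. Thus the first $\ell$ epochs cost at most $3kM\ell$, which is at most (1).

## 3. Proof of Theorem 1

The only probabilistic tool is a standard exponential maximal inequality. The argument goes back to Ville [Vi].

**Lemma.** *Let $S_m$ be the number of heads among the first $m$ independent tosses of a coin with heads probability $p$. Let $0<\eta\le\frac12$ and $x>0$. With probability at least $1-2e^{-x}$,*
$$
|S_m-pm|\le\eta S_m+x/\eta\qquad\text{for all }m\ge0.
$$

*Proof.* Fix $\theta\in\{\eta,-\eta\}$ and let $Z_m=(1+\theta)^{S_m}/(1+\theta p)^m$. This is a product of $m$ independent positive factors of mean $1$. If we freeze the sequence when it first exceeds $e^x$, each term still has mean $1$. By Markov's inequality, the sequence ever exceeds $e^x$ with probability at most $e^{-x}$.

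Suppose it never does. Since $\ln(1+\theta)\ge\theta-\theta^2$ for $|\theta|\le\frac12$, and $\ln(1+\theta p)\le\theta p$, we have
$$
\theta(S_m-pm)-\eta^2S_m\le\ln Z_m\le x\qquad\text{for all }m.
$$
Divide by $\eta$ and take a union bound over the two signs of $\theta$. ∎

We always use $\eta=\sqrt{L/k}\le\frac14$, so that $\eta k=L/\eta=h/2$.

*Proof of Theorem 1.* Run epochs $0,\dots,\ell-1$, and halt if the last one ends. The cost is then at most (1) in every execution.

**Toss the coins in advance.** Give each of the $M\ell$ rounds its own infinite tape of independent coins, with heads probability $2^{-i}$ if the round is in epoch $i$. Let the $m$th item of a round use the $m$th coin on that round's tape, *whichever site receives it*. Each item uses a previously unread coin of the correct bias, so the execution has its original distribution.

Apply the Lemma to each tape with $x=L$. Except with probability $2M\ell e^{-L}\le\delta$, every tape of every epoch $i$ satisfies
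$$
|2^iS_m-m|\le2^ih\qquad\text{whenever }S_m\le k. \tag{2}
$$
This event depends only on the tapes. Assume it holds. The rest of the proof is deterministic and applies whatever the adversary does.

**The error is small.** A round starts with $\hat n=n$. Its first $m$ items add $m$ to $n$ and $2^iS_m$ to $\hat n$. So the error is zero throughout epoch $0$, where every item pings. By (2), it is at most $2^ih$ throughout epoch $i$.

**The count is large.** A round ends when $S_m=k$. By (2), a completed round of epoch $i$ contains at least $2^i(k-h)\ge2^{i-1}k$ items. So epoch $i$, once completed, contains at least $2^{i-1}kM$ items. In particular the protocol never halts, since that would take at least $2^{\ell-2}kM>N$ items.

During an epoch $i\ge1$, epoch $i-1$ is already complete. Hence
$$
\alpha n\ \ge\ \alpha\,2^{i-2}kM\ \ge\ 2^ih\ \ge\ |\hat n-n|. \qquad ∎
$$

## 4. Proof of Theorem 2

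For a fixed time $n$ we cannot afford a union bound over all rounds. Also, as [CSS] point out, conditioning on which round contains item $n$ biases that round's coins. We avoid both problems by reading the coins *backwards from item $n$*. The Lemma then covers every possible start of the current round at once.

Run the protocol of Section 2 without halting.

**Cost.** The first $\ell$ epochs contain at most $kM\ell$ pings. An item in any later epoch pings with probability at most $2^{-\ell}\le1/N$. So the first $N$ items cause at most $kM\ell+1$ pings in expectation. The cost is at most three times the number of pings.

**Accuracy.** Draw independent uniform variables $U_1,U_2,\ldots$ in $[0,1]$. Let the $t$th item overall ping if $U_t\le2^{-i}$, where $i$ is the epoch in which it arrives. Again the execution has its original distribution.

Fix $n$, and let $I\ge0$ be the least integer with $n<2^{I-1}kM$. For $0\le i\le I$ and $0\le m\le n$, put
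$$
S^{(i)}_m=\#\{t:\ n-m<t\le n,\ U_t\le2^{-i}\}.
$$
For each $i$, these are the partial sums of independent coin tosses. Apply the Lemma to them with $x=(I-i+1)L$. Except with probability $2\sum_{d\ge1}(\delta/3)^d\le\delta$,
$$
|S^{(i)}_m-2^{-i}m|\le\eta S^{(i)}_m+(I-i+1)\frac h2\qquad\text{for all }i\le I,\ m\le n. \tag{3}
$$
Assume (3). Taking $i=I$ and $m=n$ gives
$$
S^{(I)}_n<\frac{kM}2+\frac{S^{(I)}_n}4+\frac k4,
$$
so $S^{(I)}_n<kM$. Every ping sent in epoch $I$ by one of the first $n$ items is counted by $S^{(I)}_n$. Thus epoch $I$ has not ended, and after item $n$ the protocol is in some epoch $i\le I$.

If $i=0$, the estimate is exact. Otherwise $I\ge1$, and minimality of $I$ gives $\alpha n\ge\alpha2^{I-2}kM\ge2^Ih$. The current round consists of the last $m$ items, for some $m\ge0$, and has produced $S^{(i)}_m<k$ pings. By (3) and the inequality $d+2\le2^{d+1}$ for integers $d\ge0$,
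$$
|\hat n-n|=|2^iS^{(i)}_m-m|\le2^i(I-i+2)\frac h2\le2^Ih\le\alpha n. \qquad ∎
$$

## 5. Comparison with the earlier proofs

None of the machinery of [XZH] is used: there is no privacy definition, generalization theorem, noisy threshold or binary mechanism.

In [CSS], the length of one round determines the sampling rate of the next. The rates and the number of rounds are therefore random, and the analysis has to follow this process. With a fixed schedule there is no such process to follow.

| Step | [CSS] | This paper |
|---|---|---|
| Sampling rate | Computed from a polled count, which is broadcast | Halved after every $M$ polls |
| Adaptivity | Symmetry between sites | The same idea, expressed through the tapes |
| Error in a round | Maximal tail bounds for sums of geometric waiting times | The Lemma, proved from Markov's inequality |
| Communication | Bound the expected number of rounds from the random growth of the count | The product $3k\cdot M\cdot\ell$ |
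| Accuracy at all times | Union bound over rounds whose number and rates are random | Union bound over a fixed list of tapes |
| Accuracy at a fixed time | A separate reduction to a few rounds near that time (their Section 5) | The same Lemma, read backwards |

A fixed schedule creates one obligation: the sampling rate must not fall too quickly relative to the true count. In the proof of Theorem 1 this needs no further probability estimate. Inequality (2), which bounds the error inside a round, also shows at the round's last item that the round was long enough.

## References

[CSS] E. Cohen, M. Shechner and U. Stemmer. A simple and robust protocol for distributed counting. *ITCS 2026*, LIPIcs 362, Article 40. arXiv:2509.05870.

[Cs] M. Csűrös. Approximate counting with a floating-point counter. arXiv:0904.3062, 2009.

[HYZ] Z. Huang, K. Yi and Q. Zhang. Randomized algorithms for tracking distributed count, frequencies, and ranks. *PODS 2012*. arXiv:1108.3413.

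[KCR] R. Keralapura, G. Cormode and J. Ramamirtham. Communication-efficient distributed monitoring of thresholded counts. *SIGMOD 2006*.

[Mo] R. Morris. Counting large numbers of events in small registers. *Communications of the ACM* 21 (1978), 840–842.

[Vi] J. Ville. *Étude critique de la notion de collectif.* Gauthier-Villars, 1939.

[XZH] Z. Xiong, X. Zhu and Z. Huang. Adversarially robust distributed count tracking via partial differential privacy. *NeurIPS 2023*. arXiv:2311.00346.

[YZ] K. Yi and Q. Zhang. Optimal tracking of distributed heavy hitters and quantiles. *PODS 2009*.
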